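\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Detecting 2-joins more simply}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charbit, Habib, Trotignon and Vu\v{s}kovi\'c proved that a 2-join, and
also a non-path 2-join, can be found in time $O(n^2m)$ in a graph with
$n$ vertices and $m$ edges. We give a short self-contained proof that
handles both problems with one algorithm. The candidate pairs of edges
are read off spanning forests, and each pair is settled by guessing
the sides of three vertices. A few more lines show that a
minimally-sided non-path 2-join of any graph can be found in time
$O(n^2m)$ as well, which answers a question of the same authors.
\end{abstract}

\section{Introduction}

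Let $G=(V,E)$ be a graph, and let $(X_1,X_2)$ be a partition of $V$
into two \emph{sides} of at least three vertices each. It is a
\emph{2-join} if each $X_i$ contains disjoint non-empty sets $A_i,B_i$
such that the pairs $x\in X_1$, $y\in X_2$ with $xy\in E$ are exactly
those in
\[ (A_1\times A_2)\cup(B_1\times B_2). \]
These sets form a \emph{split} of the 2-join. The split is unique up to
exchanging the letters $A$ and $B$. We call $X_i$ a \emph{path-side} if
$G[X_i]$ is a path from $A_i$ to $B_i$ with no interior vertex in
$A_i\cup B_i$. A 2-join with no path-side is a \emph{non-path 2-join}.
We write $N(x)$ for the set of neighbors of $x$, and we put $n=|V|$ and
$m=|E|$. We assume $m\ge1$, but $G$ need not be connected.

Cornu\'ejols and Cunningham~\cite{CC} introduced 2-joins and detected
them in time $O(n^3m)$. They have since been used in the proof of the
Strong Perfect Graph Theorem~\cite{CRST} and in many decomposition
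algorithms, which mostly need non-path 2-joins~\cite{CCKV,LLT,TV}.
Charbit, Habib, Trotignon and Vu\v{s}kovi\'c
\cite[Theorems 3.2 and 4.1]{CHTV} showed that both kinds can be found
in time $O(n^2m)$. We know of no other proof of this bound, and our aim
is to give a simpler one (Theorem~\ref{t:main}).

We keep the plan of~\cite{CC,CHTV}: list some pairs of edges, and for
each pair look for a 2-join that both edges cross. The tool for the
second step is a set of forcing rules, an idea that goes back to
Cunningham~\cite{Cun}. Section~\ref{s:force} presents the rules
of~\cite{CC,CHTV} as reachability in a digraph; this is only a
reformulation. The two other parts of the proof are replaced.

In~\cite{CHTV}, the list of $O(n^2)$ pairs comes from an analysis of
the levels and descendant sets of a breadth first search tree.
Section~\ref{s:univ} builds such a list using only the observation
of~\cite{CC} that a spanning tree has an edge in every cut. The new
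point is to apply it to the graphs $G\sm N(b)$.

To avoid path-sides, \cite{CHTV} computes the paths that could be
path-sides and searches for a vertex outside all of them. The graphs
with no such vertex are then treated by a separate structural and
counting argument. None of this is needed in Section~\ref{s:nonpath}.
We guess the sides of three vertices in turn. Some side then grows
twice, and a side that has grown twice is not a path-side.

This completes the proof. Section~\ref{s:min} shows that the same
procedure finds minimally-sided 2-joins at no extra cost, and
Section~\ref{s:cons} lists some consequences.

\section{Forcing from a 4-tuple}\label{s:force}

Following~\cite{CHTV}, we call a 4-tuple $Z=(a_1,a_2,b_1,b_2)$ of
distinct vertices \emph{proper} if $a_1a_2,b_1b_2\in E$ and
$a_1b_2,b_1a_2\notin E$. A partition $(X_1,X_2)$ is \emph{compatible}
with $Z$ if $a_i,b_i\in X_i$ for $i=1,2$. If it is also a 2-join, then
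its split can be named so that $a_i\in A_i$ and $b_i\in B_i$, and we
always name it so.

Fix a proper 4-tuple $Z$. For $x\in V$ let
\[
M(x)=\begin{cases}
N(a_1)\sm N(b_1) & \text{if } x\in N(a_2),\\
N(b_1) & \text{if } x\in N(b_2)\sm N(a_2),\\
\emptyset & \text{otherwise.}
\end{cases}
\]
Let $D_1$ be the digraph on $V$ with an arc from $x$ to each vertex of
the symmetric difference $N(x)\mathbin{\triangle}M(x)$. Define $D_2$ in
the same way with the indices 1 and 2 exchanged. Let $\cl_i(S)$ be the
set of vertices reachable in $D_i$ from a set $S$, including $S$
itself.

\begin{lemma}\label{l:force}
Let $i\in\{1,2\}$. A partition $(X_1,X_2)$ compatible with $Z$, with
$|X_1|,|X_2|\ge3$, is a 2-join if and only if no arc of $D_i$ leaves
$X_i$. Moreover, $\cl_i(S)$ can be computed from $G$, $Z$ and $S$ in
time $O(n+m)$.
\end{lemma}

\begin{proof}
By symmetry let $i=1$. Put
\begin{align*}
A_1&=X_1\cap N(a_2), & B_1&=X_1\cap(N(b_2)\sm N(a_2)),\\
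A_2&=X_2\cap(N(a_1)\sm N(b_1)), & B_2&=X_2\cap N(b_1).
\end{align*}
These sets are disjoint and contain $a_1,b_1,a_2,b_2$ respectively. If
$(X_1,X_2)$ is a 2-join, they are its split. Finally, they form a split
exactly when $N(x)\cap X_2=M(x)\cap X_2$ for all $x\in X_1$, that is,
when no arc leaves $X_1$.

We search $D_1$ without building it, by the usual method for
complemented graphs (see~\cite{DGM}). Store $N(a_1)\sm N(b_1)$ and
$N(b_1)$ as two lists, from which only reached vertices will be
deleted. To scan a reached vertex $x$, first reach its neighbors
outside $M(x)$. Then run through the list for $M(x)$, if any, reaching
and deleting every non-neighbor of $x$. Each entry examined is either a
neighbor of $x$ or deleted for good, so the total time is $O(n+m)$.
\end{proof}

\section{Building a universal set from spanning forests}\label{s:univ}

As in~\cite{CHTV}, a set $U$ of proper 4-tuples is \emph{universal} if
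every 2-join $(X_1,X_2)$ is compatible with a member of $U$.

Order $V$ by any graph search, so that every vertex except the first
of its component has an earlier neighbor. If $v$ is not isolated, let
$p(v)$ be its earliest neighbor. For each non-isolated vertex $b$, let
$E_b$ consist of:
\begin{enumerate}
\item the edges of a spanning tree of each component of $G\sm N(b)$;
\item all edges $vp(v)$;
\item all edges incident with a vertex $v$ such that $p(v)=b$.
\end{enumerate}
For all $b$ and all ordered pairs $(x,y)$ with $xy\in E_b$, put
$(x,y,p(b),b)$ and $(y,x,b,p(b))$ in $U$ if they are proper.

\begin{lemma}\label{l:univ}
The set $U$ is universal. If $G$ has $k$ non-isolated vertices, then
$U$ has size $O(k^2)$ and can be computed in time $O(k(n+m))$.
\end{lemma}

\begin{proof}
Each $E_b$ has at most $2k$ edges of the first two kinds, and an edge
is of the third kind for at most two vertices $b$. So
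$\sum_b|E_b|\le2k^2+2m=O(k^2)$. Each $b$ is handled in time $O(n+m)$.

Let $(X_1,X_2)$ be a 2-join, and let $K$ be a component of $G$ that
meets both sides. Since $U$ is invariant under exchanging the indices 1
and 2, we may assume that the first vertex of $K$ is in $X_1$. Let $b$
be the first vertex of $K$ in $X_2$. Then $p(b)\in X_1$, say
$p(b)\in B_1$ and $b\in B_2$. It suffices to find in $E_b$ an edge
between $A_1$ and $A_2$. Take any $a_1\in A_1$ and $a_2\in A_2$.

If $a_2\notin N(b)$, then $a_1a_2$ is an edge of $G\sm N(b)$. So some
edge of the first kind joins $X_1$ to $X_2$. As $B_1\subseteq N(b)$, it
joins $A_1$ to $A_2$.

If $a_2\in N(b)$, then $p(a_2)$ either precedes $b$ or equals $b$. In
the former case $p(a_2)\in X_1$, and $a_2p(a_2)$ is the required edge.
In the latter, $a_1a_2$ is an edge of the third kind.
\end{proof}

\section{Detecting 2-joins and non-path 2-joins}\label{s:nonpath}

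The only property of path-sides that we use is that they cannot shrink.
This is also noted within the proof of~\cite[Theorem 4.1]{CHTV}.

\begin{lemma}\label{l:path}
Let $(X_1,X_2)$ and $(Y_1,Y_2)$ be 2-joins compatible with the same
proper 4-tuple $(a_1,a_2,b_1,b_2)$. If $X_i$ is a path-side and
$Y_i\subseteq X_i$, then $Y_i=X_i$.
\end{lemma}

\begin{proof}
The ends of the path $G[X_i]$ are $a_i$ and $b_i$. An interior vertex
is adjacent to neither $a_{3-i}$ nor $b_{3-i}$, so if it is in $Y_i$,
then all its neighbors are. Since $|Y_i|\ge3$, some interior vertex is
in $Y_i$, and hence the whole path is.
\end{proof}

Given a proper 4-tuple $Z=(a_1,a_2,b_1,b_2)$, we run the following
procedure for each of the eight words $i_1i_2i_3\in\{1,2\}^3$. Start
with $S_1=\{a_1,b_1\}$ and $S_2=\{a_2,b_2\}$. For $i=i_1,i_2,i_3$ in
turn, as long as $S_1\cup S_2\ne V$, play one \emph{round}:
\begin{enumerate}
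\item Let $u$ be the first vertex outside $S_1\cup S_2$, and replace
  $S_i$ by $\cl_i(S_i\cup\{u\})$.
\item Put $Y_i=S_i$ and $Y_{3-i}=V\sm S_i$. If $(Y_1,Y_2)$ is a
  non-path 2-join compatible with $Z$, output it and stop.
\end{enumerate}

\begin{lemma}\label{l:three}
In time $O(n+m)$, this finds a non-path 2-join compatible with $Z$ if
there is one. The same holds with ``non-path'' deleted from both the
procedure and the statement.
\end{lemma}

\begin{proof}
Lemma~\ref{l:force} gives the closure, the test for being a 2-join, and
the split, from which path-sides are recognized in linear time. So each
of the at most 24 rounds takes time $O(n+m)$.

Let $(X_1,X_2)$ be a 2-join of the required kind, compatible with $Z$.
Consider a word that guesses correctly, meaning that $u\in X_i$ in
every round. One exists, because $u$ depends only on the earlier
letters. By Lemma~\ref{l:force}, $S_1\subseteq X_1$ and
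$S_2\subseteq X_2$ throughout, and at least one round is played since
$|X_1|\ge3$. In each round
\[ \{a_i,b_i,u\}\subseteq Y_i\subseteq X_i
   \qquad\text{and}\qquad X_{3-i}\subseteq Y_{3-i}, \]
and no arc of $D_i$ leaves $Y_i$. So $(Y_1,Y_2)$ is a 2-join compatible
with $Z$. This proves the second statement.

Now let $(X_1,X_2)$ be non-path, and suppose that no round gives an
output. By Lemma~\ref{l:path}, $Y_{3-i}$ is not a path-side, since
otherwise it would equal $X_{3-i}$. So in every round $S_i$ becomes a
path-side. No round ends with $S_1\cup S_2=V$, as it would have tested
$(X_1,X_2)$ itself. Hence three rounds are played, and two of them have
the same index $i$. The later value of $S_i$ is a path-side that
properly contains the earlier one, contrary to Lemma~\ref{l:path}.
\end{proof}

\begin{theorem}[\cite{CHTV}]\label{t:main}
In time $O(n^2m)$, one can find a 2-join of a given graph or determine
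that it has none. The same holds for non-path 2-joins.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:three} to every member of the set $U$ of
Lemma~\ref{l:univ}. This takes time $O(k^2(n+m))$, which is $O(n^2m)$
because $k\le\min(n,2m)$. If nothing is found, then $U$ certifies that
there is no 2-join of the required kind.
\end{proof}

\section{Making one side minimal}\label{s:min}

A 2-join is \emph{minimally-sided} if one of its sides properly
contains no side of any 2-join. \emph{Minimally-sided non-path 2-joins}
are defined in the same way, with both 2-joins required to be non-path.
The former are found in~\cite[Section 5]{CHTV} in time $O(n^3m)$. The
latter are found there in time $O(n^4m)$, or $O(n^3m)$ for graphs with
no star cutset, using a structural lemma from~\cite{TV}. One theorem
improves all three bounds.

\begin{theorem}\label{t:min}
In time $O(n^2m)$, one can find a minimally-sided non-path 2-join of a
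given graph or determine that it has no non-path 2-join. The same holds
with ``non-path'' deleted.
\end{theorem}

\begin{proof}
Call a 2-join \emph{good} if it is of the required kind. Given $Z$ and
a set $R\subseteq V$, we can find in time $O(n+m)$ a good 2-join
$(Y_1,Y_2)$ compatible with $Z$ and with $R\subsetneq Y_2$, if there is
one. To do so, start the procedure of Section~\ref{s:nonpath} with
$S_2=R\cup\{a_2,b_2\}$, and add the condition $R\subsetneq Y_2$ to its
test. Indeed, if $(X_1,X_2)$ is a solution, then in a run that guesses
correctly the new condition always holds: $Y_2\supseteq X_2$ when
$i=1$, and $Y_2\supseteq R\cup\{u\}$ with $u\notin R$ when $i=2$. So
the proof of Lemma~\ref{l:three} applies unchanged.

Start with $R=\emptyset$. For each $Z\in U$ in turn, call this routine
repeatedly, replacing $R$ by $Y_2$ after each success, until it fails.
There are at most $n$ successes and $|U|$ failures in all, so the time
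is $O(n^2m)$.

At the end, no good 2-join $(X_1,X_2)$ has $R\subsetneq X_2$. For it
would be compatible with some $Z\in U$, and as $R$ only grows, the last
call for $Z$ would have succeeded. So either $R=\emptyset$ and there is
no good 2-join, or $(V\sm R,R)$ is good and $V\sm R$ properly contains
no side of a good 2-join.
\end{proof}

\section{Consequences}\label{s:cons}

Theorem~\ref{t:min} answers the question that closes~\cite{CHTV}, which
asks for an $O(n^4)$-time algorithm for minimally-sided non-path
2-joins. According to~\cite[Section 6]{CHTV}, such an algorithm saves a
factor $n$ in the optimization algorithms of~\cite{TV}. Relying on that
analysis, we obtain the following running times.
\begin{enumerate}
\item For Berge graphs with neither a balanced skew partition nor a
  homogeneous pair: $O(n^5)$ for maximum weighted cliques and stable
  sets, and $O(n^6)$ for optimal colorings.
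\item For even-hole-free graphs without a star cutset: $O(n^5)$ for
  maximum weighted stable sets.
\end{enumerate}

\end{document}
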